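\documentclass[12pt,letterpaper]{article}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\bibpunct[, ]{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\locs}{\mathcal{S}}
\newcommand{\knots}{\mathcal{Q}}
\newcommand{\anc}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\title{Sharp error rates for the block multi-resolution approximation of Mat\'ern processes}
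\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The block multi-resolution approximation of a Gaussian process is known to be exact for the exponential covariance on the line. We study its smallest Kullback--Leibler error for Mat\'ern covariances of any smoothness $\nu$, in any dimension $d$, given $n$ quasi-uniform locations and $r$ knots per region. On the line, $\nu+1/2$ knots are necessary and sufficient for arbitrarily small error if $\nu+1/2$ is an integer; otherwise, the optimal error is of order $nr^{-(4\nu+3)}$. For $d\ge2$, the optimal error is of order $nr^{-1/(d-1)}$ until $r$ reaches the order $n^{1-1/d}$. Beyond that point, it decays exponentially if $\nu+d/2$ is an integer, and at a polynomial rate that we determine otherwise. The rates are attained by an explicit placement of the knots.
\end{abstract}

\subsection*{Keywords}
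Gaussian process; hierarchical matrix; Kullback--Leibler divergence; Mat\'ern covariance; screening effect; Vecchia approximation.

\section{Introduction}

Exact inference for a Gaussian process (GP) observed at $n$ locations takes time cubic in $n$, and so large spatial datasets are usually analyzed using approximations. Common choices include covariance tapering \citep{Furrer2006}, low-rank models \citep{Banerjee2008}, combinations of the two \citep{Sang2012}, and conditional-independence approximations \citep{Vecchia1988,KatzfussGuinness2021}. The block multi-resolution approximation ($M$-RA-block) of \citet{Katzfuss2017} and \citet{KatzfussGong2020} partitions the domain recursively and summarizes the process in each region by its values at $r$ knots. Its cost is quasilinear in $n$ for fixed $r$.

Little has been proved about its accuracy. \citet[Prop.~6]{KatzfussGong2020} showed that the $M$-RA-block is exact at the knots for the exponential covariance on the line, if the knots are placed on the region boundaries. Based on the screening effect \citep{Stein2011}, they expected an approximate version to hold for Mat\'ern covariances with larger smoothness $\nu$, using more than $\nu$ knots per boundary. They left the size of the error as a question for future work, as did \citet[Sect.~3.4]{Jurek2022} for the closely related hierarchical Vecchia approximation.

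More is known for other approximations. \citet{Stein2014} used the Kullback--Leibler (KL) divergence to show the limitations of low-rank models. \citet{SchaferKO2021}, building on \citet{SchaferSO2021}, proved that a Vecchia approximation with conditioning sets of size $O(\log^d(n/\epsilon))$ is $\epsilon$-accurate, and \citet{Kang2024} derived statistical consequences. These two results concern Green's functions of local elliptic operators with boundary conditions. Thus, they cover neither stationary Mat\'ern covariances nor non-integer $\nu+d/2$, and their conditioning sets are not restricted to a tree of regions. \citet{Arora2026} obtain exponential convergence by conditioning on linear combinations of the data, for prediction in a region that is separated from the data.

We give matching upper and lower bounds on the KL error of the optimally tuned $M$-RA-block for stationary Mat\'ern covariances, for all $\nu>0$ and $d\ge1$. Relative to Proposition~6 of \citet{KatzfussGong2020}, there are three contributions. First, on the line, their expectation is correct if $\nu+1/2$ is an integer. For every other $\nu$, the error at the knots grows linearly in $n$ for any fixed $r$, and we find its order in $r$. Second, we obtain the optimal rates in higher dimensions, along with knots that attain them. Third, we prove a lower bound that holds for all basis functions with the same block structure, and that allows for measurement error. In one regime, our bounds on the required number of knots differ by a factor of $\log n$.

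Section~\ref{sec:mra} describes the model, the approximation, and the error criterion. Section~\ref{sec:accuracy} states the results and their computational implications. Section~\ref{sec:conclusions} lists what remains open. Proofs are collected in Appendix~\ref{app:proofs}.

\section{Multi-resolution approximations \label{sec:mra}}

\subsection{The true Gaussian process}

Let $y(\cdot)$ be a zero-mean GP on $\R^d$ with unit variance and Mat\'ern covariance $C_0$. Its spectral density is proportional to $(\kappa^2+\|\xi\|_2^2)^{-\alpha}$, where $\kappa,\nu>0$ and
\[
\alpha=\nu+d/2 .
\]
The process is observed at a set $\locs$ of $n$ locations in $\dom=[0,1)^d$. Distances $|x-z|$ between locations are taken in the maximum norm. We call a set \emph{$s$-dense} in $U$ if it meets every open cube of side $s$ contained in $U$. We assume that $\locs$ is quasi-uniform: if $\delta$ is the smallest distance between two of its points, then $\locs$ is $b\delta$-dense in $\dom$, for a fixed $b$. Regular and jittered grids are examples.

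All constants, including those implied by $\lesssim$, $\gtrsim$, and $\asymp$, depend only on $(d,\nu,\kappa,b)$, and we assume that $n$ exceeds such a constant. From here on, lengths are measured in units of $\delta$. Then $\dom=[0,N)^d$ with $N=1/\delta$, and $n\asymp N^d$.

\subsection{The $M$-RA-block}

At resolution $m=0,\ldots,M$, we split $\dom$ into $2^{dm}$ half-open cubes of side $L_m=N2^{-m}$, called regions. Each region $R$ has a finite, possibly empty, set of knots $\knots_R\subset R$. All knots are distinct, and $\knots$ denotes their union. Let $\anc_R$ be the set of knots of the regions that strictly contain $R$, and let $C_0(\cdot,\cdot\,|\,\anc)$ be the conditional covariance given $y(\anc)$.

\begin{definition}[$M$-RA-block]\label{def:mra}
The $M$-RA-block of $y(\cdot)$ is
\[
y_M(x)=\sum_{R\ni x}C_0(x,\knots_R\,|\,\anc_R)\,\boldsymbol{\eta}_R,\qquad
\boldsymbol{\eta}_R\overset{ind.}{\sim}\normal\big(\mathbf 0,\;C_0(\knots_R,\knots_R\,|\,\anc_R)^{-1}\big).
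\]
\end{definition}
This is Definition~3 of \citet{KatzfussGong2020} with block modulating functions and $J=2^d$ subregions per region, after solving their recursion.

Let $p$ and $\hat p$ be the densities of $y(\knots)$ and $y_M(\knots)$. A \emph{chain} is the set of knots of all regions containing some given point.

\begin{prop}[KL optimality]\label{prop:opt}
We have $\hat p=\prod_R p\big(y(\knots_R)\,|\,y(\anc_R)\big)$. Further, $\KL(p\|\hat p)\le\KL(p\|q)$ for every Gaussian density $q$ that is a product of factors, each involving only the knots in one chain.
\end{prop}
The first statement is known \citep{KatzfussGuinness2021}. The second is a form of covariance selection \citep{Dempster1972}; see also \citet{SchaferKO2021}.

\subsection{The approximation error}

\begin{definition}[Optimal error]
Write $\KL(\knots)=\KL(p\|\hat p)$. The optimal error $\cE_n(r)$ is the infimum of $\KL(\knots)$ over all $M$ and all choices of knots with $\locs\subset\knots$ and at most $r$ knots per region.
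\end{definition}
We have $\KL(\knots)=0$ precisely when the approximate covariance is exact at all pairs of knots, which is the notion of exactness used by \citet{KatzfussGong2020}. If $\knots=\locs$, then $\KL(\knots)$ is the expected loss in log-score for noise-free data. In general, it is an upper bound on this loss, with or without measurement error, by the data-processing inequality.

\section{Accuracy of the $M$-RA-block \label{sec:accuracy}}

\subsection{Optimal error rates}

For $d\ge2$, let $w=r/n^{1-1/d}$. Up to a constant, this is the number of layers of observations along a hyperplane that $r$ knots can cover.

\begin{theorem}[Optimal error of the $M$-RA-block]\label{thm:main}
There are positive constants $c,c',r_*$ such that the following statements hold.
\begin{enumerate}
\item[(i)] If $d=1$ and $\alpha\in\N$, then $\cE_n(r)=0$ for $r>\nu$, and $\cE_n(r)\gtrsim n$ for $r<\nu$.
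\item[(ii)] If $d=1$ and $\alpha\notin\N$, then
\[
\cE_n(r)\asymp n\,r^{-(4\nu+3)},\qquad r_*\le r\le cn .
\]
\item[(iii)] If $d\ge2$, then for every $\nu>0$,
\[
\cE_n(r)\asymp n\,r^{-1/(d-1)},\qquad r_*\le r\le cn^{1-1/d}.
\]
\item[(iv)] If $d\ge2$ and $cn^{1-1/d}\le r\le cn$, then
\[
\cE_n(r)\asymp n^{1-1/d}\,w^{-(4\alpha+d-1)}\ \text{ if }\alpha\notin\N,\qquad
\cE_n(r)\lesssim n^{1-1/d}\,e^{-c'w}\ \text{ if }\alpha\in\N .
\]
\end{enumerate}
The upper bounds in (ii)--(iv) are attained with $\knots=\locs$.
\end{theorem}

Part (i) extends the exactness for $\nu=1/2$ to all half-integers, in the limit of tightly clustered knots, and it shows that the threshold $r>\nu$ cannot be lowered. Part (ii) shows that this behavior is special to half-integers. There is no conflict with the conjecture of \citet{Stein2011}, in which the ignored observations stay at a fixed distance while the conditioning set shrinks. In the $M$-RA-block, the ignored observations come closer as $n$ grows.

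Because the upper bounds use only observed locations as knots, the rates in (ii)--(iv) are also the optimal rates for the log-score of the hierarchical Vecchia approximation \citep{Jurek2022} on this partition.

\subsection{Placement of the knots \label{sec:knots}}

\citet{Katzfuss2017} recommended placing knots near the region boundaries. Our construction does so at every spatial scale, using a dyadic version of the maximum-minimum-distance ordering \citep{Guinness2018,SchaferSO2021}.

Let $\locs_0=\locs$, and for $j=1,\ldots,\lceil\log_2N\rceil$, let $\locs_j$ be a maximal subset of $\locs_{j-1}$ with pairwise distances of at least $2^j$. The \emph{scale} of $x\in\locs$ is $\ell(x)=\max\{2^j:x\in\locs_j\}$. Let $\Gamma_m$ be the union of the boundaries of the regions at resolution $m+1$, which includes $\partial\dom$. Set
\[
(\gamma,\lambda_m)=\begin{cases}\big(1,\;1+\log_+(L_m/r)\big),&d=1,\\ (3/2,\;1),&d\ge2,\end{cases}
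\qquad\qquad \bar\rho_m=\frac{c_0\,r}{\lambda_mL_m^{d-1}} .
\]
Let $\rho_m=\bar\rho_m$ if $\bar\rho_m\ge\rho_*$, and $\rho_m=0$ otherwise. Here, $c_0$ is a small constant, and $\rho_*$ and $A$ (below) are large constants.

\begin{definition}[Graded knots]\label{def:knots}
A location $x\in\locs$ is eligible at resolution $m$ if
\[
\ell(x)\ge L_m/A\qquad\text{or}\qquad \dist(x,\Gamma_m)<\rho_m\,\ell(x)^{\gamma}.
\]
It becomes a knot of the region containing it, at the first resolution at which it is eligible.
\end{definition}
Thus, each region receives a few coarse knots, along with layers of knots whose spacing increases with the distance from the boundaries. All locations are used once $L_m\le A$, so that $\knots=\locs$ and $M=O(\log n)$.

\begin{prop}[Error of graded knots]\label{prop:upper}
For $r\ge r_*$, Definition~\ref{def:knots} assigns at most $r$ knots to each region, and
\[
\KL(\knots)\lesssim\begin{cases} n\,r^{-(4\alpha+1)},&d=1,\\ n\,r^{-1/(d-1)},&d\ge2,\ w\le1,\\ n^{1-1/d}\,w^{-(4\alpha+d-1)},&d\ge2,\ w\ge1.\end{cases}
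\]
If $\alpha\in\N$, the last bound can be replaced by $n^{1-1/d}e^{-c'w}$.
\end{prop}

\subsection{Lower bounds}

There are two obstacles to higher accuracy. The first is the rank of the covariance between neighboring regions, and it cannot be removed by choosing other basis functions. Let $\bC=C_0(\locs,\locs)$. For a measurement-error variance $\tau^2\ge0$, define the effective sample size
\[
n_\tau=\min\big\{n,\,(n/\tau^2)^{d/(2\alpha)}\big\},\qquad\text{with } n_\tau=n \text{ if }\tau=0 .
\]

\begin{prop}[Rank barrier]\label{prop:rank}
Let $\hat\bC=\sum_R\mathbf F_R$, where each $\mathbf F_R$ is positive semidefinite, has rank at most $r$, and is zero outside the rows and columns indexed by $\locs\cap R$. If $n_\tau$ exceeds a constant, then
\[
\KL\big(\normal(\mathbf 0,\bC+\tau^2\bI)\,\big\|\,\normal(\mathbf 0,\hat\bC+\tau^2\bI)\big)\gtrsim
\begin{cases} n_\tau,&d=1,\ r<\nu,\\ n_\tau\,r^{-1/(d-1)},&d\ge2,\ 1\le r\le cn_\tau^{1-1/d}.\end{cases}
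\]
\end{prop}
The covariance matrix of $y_M(\locs)$ has this form for every choice of knots. The threshold $n^{1-1/d}$ is the separator size familiar from nested dissection \citep{George1973}. For fixed $\tau>0$ and $d\ge2$, a bounded loss in log-score still requires $r\gtrsim n^{(d-1)/(2\alpha)}$.

The second obstacle is that the precision operator $(\kappa^2-\Delta)^\alpha$ is not local when $\alpha\notin\N$. Locations on opposite sides of a layer of knots then remain conditionally dependent, with a strength that decays only polynomially in their distance.

\begin{prop}[Nonlocality barrier]\label{prop:nonlocal}
Let $\alpha\notin\N$. There are constants $c_1,C_1>0$ such that, for all $\knots\supset\locs$ with at most $r$ knots per region, all $m\ge1$, and all $t$ with $C_1\max(1,r/L_m^{d-1})\le t\le\min(L_m,c_1N)$,
\[
\KL(\knots)\gtrsim\frac{n}{L_m\,t^{4\alpha+d-1}} .
\]
\end{prop}

\subsection{Implications for computation}

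Because $\cE_n(r)$ is nonincreasing in $r$, Theorem~\ref{thm:main} gives the number of knots per region needed to keep the total error below a fixed tolerance as $n\to\infty$:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & $\alpha\in\N$ & $\alpha\notin\N$\\ \hline
$d=1$ & $r=\nu+1/2$ & $r\asymp n^{1/(4\nu+3)}$\\
$d\ge2$ & $n^{1-1/d}\lesssim r\lesssim n^{1-1/d}\log n$ & $r\asymp n^{(1-1/d)(4\alpha+d)/(4\alpha+d-1)}$
\end{tabular}
\end{center}
For example, the exponential covariance needs one knot per region on the line, but $r\asymp n^{4/7}$ in the plane. A fixed $r$ suffices only in the upper left cell.

The conclusion is more favorable for tolerances proportional to $n$, as used in the simulations of \citet{KatzfussGong2020}. For small $\epsilon$ and large $n$, an error of $\epsilon n$ is reached with $r\asymp\epsilon^{-(d-1)}$ if $d\ge2$, and with $r\asymp\epsilon^{-1/(4\nu+3)}$ in case (ii). These values do not depend on $n$. As inference takes $O(nM^2r^2)$ time \citep{Katzfuss2017,Jurek2022}, any fixed accuracy per observation can be achieved in $O(n\log^2n)$ time.

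\section{Conclusions \label{sec:conclusions}}

We have determined how the optimal error of the $M$-RA-block depends on the sample size, the number of knots, the smoothness, and the dimension. On the line, the error is governed by whether the process has a finite-order Markov property. In higher dimensions, it is governed by the area of the region boundaries until the knots can cover them, and only then by the Markov property.

Several questions remain open. For integer $\alpha$ and $d\ge2$, we have no lower bound matching the exponential rate in (iv), which leaves the factor $\log n$ in the table. The lower bounds in (ii) and (iv) concern the error at all knots, and we have not shown that unobserved knots cannot improve the rate for the observed locations alone. With measurement error, our upper bounds remain valid but do not match Proposition~\ref{prop:rank}. Finally, we have not treated the tapered version of the $M$-RA or non-dyadic partitions.

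\appendix
\section{Proofs \label{app:proofs}}

This appendix proves the four propositions and then the theorem. Three lemmas are stated where they are first needed.

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
For $x\in\knots_R$, the terms in Definition~\ref{def:mra} from strict subregions of $R$ vanish, because they condition on $y(x)$. The remaining terms are the block Cholesky representation of $y(\anc_R\cup\knots_R)$. Hence, $y_M(\knots_R)$ is the kriging predictor based on $y_M(\anc_R)$ plus an independent innovation with covariance $C_0(\knots_R,\knots_R|\anc_R)$. This gives the factorization of $\hat p$.

A factor of $q$ that involves a knot of $R$ or of one of its subregions involves only such knots and $\anc_R$. Therefore, $q=\prod_Rq(y(\knots_R)|y(\anc_R))$, and $\KL(p\|q)-\KL(p\|\hat p)$ is a sum of expected KL divergences between conditional densities.
\end{proof}

\paragraph{Notation and standard facts.}
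In our units, the inverse range is $k=\kappa/N$. We multiply $y$ by a constant of order $N^\nu$, so that its reproducing-kernel Hilbert space is $H=H^\alpha(\R^d)$ with inner product
\[
a(u,v)=(2\pi)^{-d}\int(k^2+\|\xi\|_2^2)^\alpha\,\hat u(\xi)\overline{\hat v(\xi)}\,d\xi .
\]
Write $\|\cdot\|_a$ for this norm, $\|\cdot\|_H$ for the same norm with $k=1$, and $|u|_U$ for the Sobolev--Slobodeckij seminorm of order $\alpha$ on a cube $U$. Let $B(x,s)=\{z:|z-x|<s\}$. Dividing the coordinates by $\ell\lesssim N$ replaces $k$ by $k\ell\lesssim1$ and multiplies $a$ by $\ell^{2\nu}$. The following facts hold uniformly in $0<k\lesssim1$.

\begin{enumerate}
\item[(F1)] We have $\|u\|_a\lesssim\|u\|_H\lesssim\|u\|_a+\|u\|_{L^2}$ and $\|u\|_{L^2}\le k^{-\alpha}\|u\|_a$. For cubes $U$ with bounded overlap, $\sum_U|u|_U^2\lesssim\|u\|_a^2$. For smooth $f_i$ with disjoint supports, $\|\sum f_i\|_H^2\lesssim\sum\|f_i\|^2_{H^{\lceil\alpha\rceil}}$.

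\item[(F2)] Multiplication by a smooth function with bounded derivatives is bounded on $H$. Fix a partition of unity $\zeta_j=\zeta(\cdot-j)$, $j\in\mathbb Z^d$, with $\zeta\in C_c^\infty(B(0,1))$, and put $[u]_j=\|\zeta_ju\|_H$. For any index set $I$,
\[
\textstyle\sum_{j\in I}[u]_j^2\lesssim\|u\|_a^2+\|u\|^2_{L^2(\bigcup_{j\in I}B(j,1))}.
\]

\item[(F3)] If $\alpha\in\N$, then $a$ is a differential form of order $\alpha$ with bounded constant coefficients. If $\alpha\notin\N$, and the supports of $u$ and $v$ are at a positive distance, then $a(u,v)=\iint\Phi(x-z)u(x)v(z)\,dx\,dz$, where
\[
\Phi(x)=\frac1{\Gamma(-\alpha)}\int_0^\infty t^{-1-\alpha}e^{-k^2t}(4\pi t)^{-d/2}e^{-\|x\|_2^2/(4t)}\,dt .
\]
This follows from $\Gamma(-\alpha)\mu^\alpha=\int_0^\infty\{e^{-t\mu}-\sum_{0\le i<\alpha}(-t\mu)^i/i!\}\,t^{-1-\alpha}dt$ with $\mu=k^2+\|\xi\|_2^2$, because the polynomial terms are local operators. Thus, $\Phi$ has constant sign and $|\Phi(x)|\lesssim|x|^{-d-2\alpha}$. The reverse inequality holds for $k|x|\lesssim1$.

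\item[(F4)] For a closed set $X$, let $H_X=\{u\in H:u=0\text{ on }X\}$, and let $\Pi_X$ be the $a$-orthogonal projection onto $H_X$. Then $u-\Pi_Xu$ is the minimum-norm function that agrees with $u$ on $X$. Define
\[
\Theta_X(u,v)=a(u-\Pi_Xu,v-\Pi_Xv)=a(u-\Pi_Xu,v)=a(u,v)-a(\Pi_Xu,\Pi_Xv).
\]
For finite $X$, this equals $u(X)'C_0(X,X)^{-1}v(X)$.
\end{enumerate}

The first lemma is a standard sampling inequality \citep[cf.][]{Narcowich2005}.

\begin{lemma}[Functions with many zeros]\label{lem:zeros}
There is a constant $\theta\in(0,1)$ with the following property. Let $U\subset U'$ be cubes, where $U$ has side $s$ and $U'$ has side $\lesssim s$. If $v\in H^\alpha(U')$ satisfies $|v|\le\varepsilon$ on a set that is $\theta s$-dense in $U$, then
\[
\sup_{U'}|v|\lesssim s^\nu|v|_{U'}+\varepsilon .
\]
In particular, $\|v\|_{L^2(U')}\lesssim s^\alpha|v|_{U'}$ if $\varepsilon=0$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
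By scaling, let $s=1$. The Bramble--Hilbert lemma for real orders \citep{Dupont1980} and the Sobolev embedding give a polynomial $P$ of degree less than $\alpha$ with $\sup_{U'}|v-P|\lesssim|v|_{U'}$. For small $\theta$, Markov's inequality for polynomials shows that $\sup_U|P|$ is at most twice the supremum of $|P|$ over any set that is $\theta$-dense in $U$. Finally, $\sup_{U'}|P|\lesssim\sup_U|P|$.
\end{proof}

The next lemma quantifies the screening effect. For integer $\alpha$, the exponential decay and its proof by cutoff functions are known in closely related settings \citep{Hangelbroek2010,Malqvist2014,SchaferSO2021}. The polynomial case is in the spirit of \citet{Jaffard1990}. We give a direct proof, which does not require the points of $X$ to be separated. Put $\omega(s)=(1+s)^{-d-2\alpha}$ if $\alpha\notin\N$, and $\omega(s)=e^{-cs}$ for a small constant $c$ if $\alpha\in\N$.

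\begin{lemma}[Decay of the precision]\label{lem:decay}
Let $0<k\lesssim1$, and let $X$ be closed and $s$-dense in $\R^d$ for some $s\lesssim1$. If $u,v\in H$ are supported in $B(x,1)$ and $B(z,1)$, respectively, then $|\Theta_X(u,v)|\lesssim\omega(|x-z|)\|u\|_H\|v\|_H$. Hence, for all $u,v\in H$,
\begin{equation}\label{eq:cells}
|\Theta_X(u,v)|\lesssim\sum_{i,j}\omega(|i-j|)\,[u]_i\,[v]_j ,
\end{equation}
where terms with $\zeta_iu\in H_X$ or $\zeta_jv\in H_X$ can be omitted.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Tiling $\R^d$ by cubes and using Lemma~\ref{lem:zeros} and (F1), we obtain
\begin{equation}\label{eq:coercive}
\|g\|_H\lesssim\|g\|_a,\qquad g\in H_X .
\end{equation}
Let $x=0$, $\|u\|_H=\|v\|_H=1$, and $\psi=u-\Pi_Xu$. Then $\|\psi\|_H\lesssim1$, $\psi\perp H_X$, and $\psi=0$ on $X\setminus B(0,1)$.

Suppose first that $\alpha\notin\N$. Let $\chi_s=1-\vartheta(\cdot/s)$, where $\vartheta\in C_c^\infty(B(0,2))$ equals 1 on $B(0,1)$. Because $2\alpha>1$, the symbol $\sigma(\xi)=(k^2+\|\xi\|_2^2)^\alpha$ satisfies
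\[
|\sigma(\xi)-\sigma(\xi')|\lesssim|\xi-\xi'|\,(1+|\xi-\xi'|)^{2\alpha}(1+|\xi|)^\alpha(1+|\xi'|)^\alpha .
\]
Writing multiplication by $\vartheta(\cdot/s)$ as a convolution in frequency, Young's inequality gives
\begin{equation}\label{eq:comm}
|a(\chi_sf,g)-a(f,\chi_sg)|\lesssim s^{-1}\|f\|_H\|g\|_H,\qquad s\ge1 .
\end{equation}
Define $T(s)=\|\chi_s\psi\|_H\lesssim1$. For $s\ge4$, put $g=\chi_s\psi$ and $f=\chi_{s/4}\psi$. Then $g=\chi_sf$, and both $g$ and $\chi_sg$ lie in $H_X$. Since $a(\psi,\chi_sg)=0$,
\begin{equation}\label{eq:cacc}
a(g,g)=\{a(\chi_sf,g)-a(f,\chi_sg)\}-a(\psi-f,\chi_sg).
\end{equation}
Here, $\psi-f$ is supported in $B(0,s/2)$, and $\chi_sg$ vanishes on $B(0,s)$. We bound the last term by (F3) and the Cauchy--Schwarz inequality. With \eqref{eq:coercive} and \eqref{eq:comm}, this yields
\[
T(s)\lesssim s^{-1}T(s/4)+s^{-2\alpha-d/2}\|\psi\|_{L^1(B(0,s))}.
\]
Also, $\|\psi\|_{L^1(B(0,s))}\lesssim1+\sum_tt^{d/2}T(t)$, where the sum is over dyadic $t\in[1,s]$. If $T(s)\lesssim s^{-\beta}$ for some $\beta\ge0$, it follows that
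\[
T(s)\lesssim s^{-\beta-1}+s^{-2\alpha-\min(\beta,d/2)+1/4}\lesssim s^{-\min(\beta+1/2,\;\alpha+d/2)} .
\]
Starting from $\beta=0$, finitely many steps give $T(s)\lesssim s^{-\alpha-d/2}$, and hence $\|\psi\|_{L^1}\lesssim1$.

Now let $\psi'=v-\Pi_Xv$ and $s=|z|/8$. The claim is immediate for bounded $|z|$, so assume $s\ge4$. Split $\psi=\psi_1+\psi_2$ with $\psi_2=\chi_s\psi$, and split $\psi'$ in the same way around $z$. The tails $\psi_2,\psi_2'$ lie in $H_X$, and so they are orthogonal to both $\psi$ and $\psi'$. Therefore,
\begin{equation}\label{eq:split}
\Theta_X(u,v)=a(\psi,\psi')=a(\psi_1,\psi_1')-a(\psi_2,\psi_2').
\end{equation}
The first term is $O(s^{-d-2\alpha})$ by (F3) and the $L^1$ bound. The second is of the same order by the bound on $T$.

If $\alpha\in\N$, instead let $\chi_s$ be 0 on $B(0,s)$ and 1 outside $B(0,s+s_0)$, with derivatives of orders $1,\ldots,\alpha$ bounded by $O(1/s_0)$. Use $f=\chi_{s-s_0}\psi$ in \eqref{eq:cacc}. The last term vanishes by locality, and the Leibniz rule gives \eqref{eq:comm} with $s_0^{-1}$ in place of $s^{-1}$. For a large constant $s_0$, we get $T(s)\le T(s-s_0)/2$ for all $s\ge s_0+1$. Thus, $T$ decays exponentially. The first term in \eqref{eq:split} vanishes for large $|z|$, and the claim follows.

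Inequality \eqref{eq:cells} follows by expanding $u=\sum\zeta_iu$ and $v=\sum\zeta_jv$.
\end{proof}

We now turn to the graded knots. Let $\locs(h)=\{x\in\locs:\ell(x)\ge h\}$ for $h\ge1$. Every point of $\locs$ is within distance $2^{j+1}$ of $\locs_j$. Hence, $\locs(h)$ is $h$-separated and $b_1h$-dense in $\dom$, where $b_1=2(b+4)$. We fix $A=b_1/\theta$, so that Lemma~\ref{lem:zeros} applies to $\locs(h)$ in subcubes of $\dom$ of side $Ah$. For $d=1$, we will also use
\begin{equation}\label{eq:logs}
\log_+(L_m/\bar\rho_m)\le2\lambda_m+\log(1/c_0).
\end{equation}

Lemma~\ref{lem:decay} requires a set that is dense in all of $\R^d$, whereas nothing is observed outside $\dom$. The following lemma controls the effect of the exterior. Let $E$ be the closure of $\R^d\setminus\dom$, and let $\cK_0$ be the set of graded knots at resolution 0.

\begin{lemma}[Screening of the exterior]\label{lem:ext}
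Let $\alpha\notin\N$ and $\rho_0\ge\rho_*$. If $v\perp H_\locs$ and $v=0$ on $\cK_0$, then $v$ agrees on $E$ with a function $v_2\in H_\locs$ such that $\|v_2\|_a\lesssim\lambda_0\rho_0^{-\alpha}\|v\|_a$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:ext}]
Call $\dist(x,E)$ the depth of $x$. Let $X=\locs\cup E$, and let $\tilde v=\sum\zeta_jv$, summed over all $j$ of depth at least $\rho_0/2$. The points of $\locs$ of depth less than $\rho_0$ belong to $\cK_0$. Hence, $\tilde v=v$ on $\locs$, while $\tilde v=0$ on $E$. Put $v_2=v-(\tilde v-\Pi_X\tilde v)$. Then $v_2\in H_\locs$ and $v_2=v$ on $E$. Because $v\perp H_\locs$,
\[
\|v_2\|_a^2=-\Theta_X(\tilde v,v_2)\lesssim\sum_{j,i}|i-j|^{-d-2\alpha}[v]_j[v_2]_i ,
\]
by Lemma~\ref{lem:decay}. Here, $j$ has depth at least $\rho_0/2$, and $B(i,1)$ meets $E$.

Group the terms by the depth of $j$, in $[t,2t)$, and by $|i-j|$, in $[s,2s)$. Both $t$ and $s$ are dyadic, with $\rho_0/4<t\le N$ and $s>t/4$. By Young's inequality, each group contributes at most a constant times
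\[
s^{-2\alpha}\Big(\sum_j[v]_j^2\Big)^{1/2}\Big(\sum_i[v_2]_i^2\Big)^{1/2}.
\]
Let $h_t=(t/\rho_0)^{1/\gamma}$, so that $1/4\le h_t\le4t/\rho_0$. The points of $\locs(4h_t)$ of depth less than $4t$ belong to $\cK_0$. For large $\rho_*$, the cubes $B(j,1)$ in the group are covered by a grid of subcubes of $\dom$ of side $4Ah_t$ and depth less than $4t$. By Lemma~\ref{lem:zeros} and (F2), the first square root is $O(h_t^\alpha\|v\|_a)$.

The cubes $B(i,1)$ in the group lie within distance $3s$ of $\dom$, and $v_2=0$ on $\locs$. If $s/N$ is less than a small constant, we tile $\dom$ by cubes of side $\asymp s$, enlarge them by $3s$, and apply Lemma~\ref{lem:zeros}. Otherwise, we use (F1) with $k^{-1}\asymp N$. In both cases, the second square root is $O(s^\alpha\|v_2\|_a)$.

Summing over $s$ gives $\|v_2\|_a\lesssim\|v\|_a\sum_t(h_t/t)^\alpha$. For $d\ge2$, the sum is geometric and of order $\rho_0^{-\alpha}$. For $d=1$, it has $O(\lambda_0)$ terms by \eqref{eq:logs}, each equal to $\rho_0^{-\alpha}$.
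\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\emph{Step 1: Counting the knots.} A region at resolution $m$ contains at most $(A+1)^d$ points of scale at least $L_m/A$. For each smaller scale $\ell$, the number of its points that meet the second eligibility condition is
\[
O\big(\min\{\rho_m\ell^{\gamma-1}(L_m/\ell)^{d-1},\,(L_m/\ell)^d\}\big).
\]
The sum over dyadic $\ell$ is $O(\rho_mL_m^{d-1})$ if $d\ge2$, and $O(\rho_m\{1+\log_+(L_m/\bar\rho_m)\})$ if $d=1$. By \eqref{eq:logs}, both are $O(c_0\{1+\log(1/c_0)\}r)$, with an implied constant that is free of $c_0$. The total is at most $r$ if $c_0$ is small and $r_*$ is large. We also take $r_*\ge\rho_*/c_0$.

\emph{Step 2: A comparison density.} Order $\locs$ with $\cK_0$ first, followed by the other points in order of decreasing scale. For $x\notin\cK_0$, let $\cP$ be the set of its predecessors, and let $\cP'\subset\cP$ consist of those that are knots of regions containing $x$. Note that $\cK_0\subset\cP'$. Proposition~\ref{prop:opt} applies to $q=p(y(\cK_0))\prod_xp(y(x)|y(\cP'))$, and so
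\[
\KL(\knots)\le\sum_{x\notin\cK_0}\Delta_x,\qquad \Delta_x=\frac12\log\frac{\var(y(x)\,|\,y(\cP'))}{\var(y(x)\,|\,y(\cP))}.
\]

Fix $x\notin\cK_0$ and write $\ell=\ell(x)$. Call a resolution $m$ \emph{active} if $\ell<L_m/A$ and $\rho_m\ell\le L_m$. Resolution 0 is active, because $x$ is not eligible there. Define
\[
s_m=\ell+\dist(x,\Gamma_m)+\rho_m\ell .
\]
We need two geometric facts. First, for every $z\in\cP\setminus\cP'$, there is an active $m$ with
\begin{equation}\label{eq:geom}
\dist(x,\Gamma_m)\le|x-z|\qquad\text{and}\qquad\rho_m\ell\le\rho_m\ell(z)\le|x-z| .
\end{equation}
To see this, let $m$ be the last resolution at which $x$ and $z$ share a region. The segment between them meets $\Gamma_m$. Moreover, $\ell(z)\ge\ell$, and $z$ is not eligible at $m$, since otherwise $z\in\cP'$.

Second, every $u\in H_{\cP'}$ satisfies
\begin{equation}\label{eq:crude}
|u(x)|\lesssim\ell^\nu\|u\|_a\qquad\text{and}\qquad\|u\|_{L^2(B(x,2s))}\lesssim s^\alpha\|u\|_a,\quad s\ge\ell .
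\end{equation}
Indeed, if $As<N$, take the region $R\ni x$ with side $L_m\in(As,2As]$. Then $\locs(L_m/A)\cap R\subset\cP'$, and Lemma~\ref{lem:zeros} applies with $U=R$. This covers $s=\ell$, and hence the first bound. If $As\ge N$, the second bound follows from (F1).

\emph{Step 3: The loss at one location.} Let $\psi$ and $\psi'$ be the minimum-norm functions that equal 1 at $x$ and vanish on $\cP$ and $\cP'$, respectively. By (F4), the two conditional variances are $\|\psi\|_a^{-2}$ and $\|\psi'\|_a^{-2}$. The difference $v=\psi-\psi'$ vanishes on $\cP'\cup\{x\}$ and is orthogonal to $H_{\cP\cup\{x\}}\supset H_\locs$. Further, $\|v\|_a^2=\|\psi\|_a^2-\|\psi'\|_a^2=a(\psi,v)$. By \eqref{eq:crude}, $\|\psi'\|_a\gtrsim\ell^{-\nu}$, and so
\[
\Delta_x\lesssim\ell^{2\nu}\|v\|_a^2 .
\]
We may assume $v\ne0$.

Let $X=\cP\cup\{x\}\cup\{z:\dist(z,\dom)\ge\ell\}$. This set is $O(\ell)$-dense in $\R^d$, because $\cP\supset\locs(2\ell)$. The point $x$ is at distance at least $\ell/2$ from the rest of $X$. This is clear except for points $z\in\cK_0$ with $\ell(z)\le\ell/2$. For these, $\dist(z,\Gamma_0)<\rho_0\ell^\gamma/2$ with $\rho_0\ge1$, whereas $\dist(x,\Gamma_0)\ge\rho_0\ell^\gamma$.

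Let $\varphi$ be a fixed smooth bump, dilated to have support in $B(x,\ell/2)$, with $\varphi(x)=1$. Then $\varphi-\Pi_X\varphi-\psi\in H_{\cP\cup\{x\}}$, so that $\|v\|_a^2=\Theta_X(\varphi,v)$. We divide the coordinates by $\ell$, apply \eqref{eq:cells}, group the cells by their distance from $x$, and use the Cauchy--Schwarz inequality and (F2). In the original units, the result is
\begin{equation}\label{eq:onepoint}
\Delta_x^{1/2}\lesssim\sum_s\omega(s/\ell)\,(s/\ell)^{d/2}\Big(1+\frac{\|v\|_{L^2(B(x,2s))}}{\ell^\alpha\|v\|_a}\Big).
\end{equation}
The sum is over those $s\in\{\ell,2\ell,4\ell,\ldots\}$ for which $v$ is nonzero at some point of $X\cap B(x,2s)$. Such a point lies in $\cP\setminus\cP'$ or outside $\dom$. In both cases, $s_m\le5s$ for some active $m$. In the first case, this follows from \eqref{eq:geom}. In the second, take $m=0$ and use $\rho_0\ell\le\dist(x,\Gamma_0)\le2s$.

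We claim that
\begin{equation}\label{eq:G}
\Delta_x^{1/2}\lesssim\sum_{m\text{ active}}G_m(x),\qquad
G_m(x)=\begin{cases}\exp(-c''s_m/\ell),&\alpha\in\N,\\ \lambda_m(1+\rho_m)^{-\alpha}(\ell/s_m)^{\alpha+d/2},&\alpha\notin\N,\end{cases}
\end{equation}
for a constant $c''>0$. For $\alpha\in\N$, this follows from \eqref{eq:crude} and \eqref{eq:onepoint}.

For $\alpha\notin\N$, fix $s$ in the sum. Let $\cM$ be the nonempty set of active $m$ with $s_m\le9s$, and let $h=\max_{m\in\cM}s/(1+\rho_m)$. Then $h\ge\ell/9$. We show that
\begin{equation}\label{eq:mass}
\|v\|_{L^2(B(x,2s))}\lesssim\|v\|_a\sum_{m\in\cM}\lambda_m\Big(\frac{s}{1+\rho_m}\Big)^\alpha .
\end{equation}
If $10Ah\ge\min(s,N)$, this follows from \eqref{eq:crude} or (F1). Otherwise, $\rho_m\ge\rho_*$ for all $m\in\cM$. Any $z\in\locs(10h)\cap B(x,4s)$ belongs to $\cP$, since $10h>\ell$. It also belongs to $\cP'$, because otherwise \eqref{eq:geom} would give an $m\in\cM$ with $\ell(z)\le4s/\rho_m\le8h$. Covering $B(x,2s)\cap\dom$ by subcubes of $\dom$ of side $10Ah$ with bounded overlap, Lemma~\ref{lem:zeros} gives
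\[
\|v\|_{L^2(B(x,2s)\cap\dom)}\lesssim h^\alpha\|v\|_a .
\]
If $B(x,2s)$ is not contained in $\dom$, then $0\in\cM$, and Lemma~\ref{lem:ext} applies to $v$. Using \eqref{eq:crude} for $v_2$, we obtain
\[
\|v\|_{L^2(B(x,2s)\setminus\dom)}\lesssim s^\alpha\lambda_0\rho_0^{-\alpha}\|v\|_a .
\]
This proves \eqref{eq:mass}. Inserting \eqref{eq:mass} into \eqref{eq:onepoint} and summing over $s\ge s_m/9$ for each $m$ proves \eqref{eq:G}.

\emph{Step 4: Summation.} Set $G_m(x)=0$ for inactive $m$. By Minkowski's inequality,
\[
\KL(\knots)^{1/2}\lesssim\sum_m\Big(\sum_xG_m(x)^2\Big)^{1/2}.
\]
The number of points of scale $\ell$ with $s_m\le t\ell$ is $O(tn/(L_m\ell^{d-1}))$, and it is zero for $t<1+\rho_m$. Summing over dyadic $t$ and using $1+\rho_m\asymp1+\bar\rho_m$, the points of scale $\ell$ contribute at most a constant times
\begin{equation}\label{eq:level}
\lambda_m^2\,\frac{n}{L_m\ell^{d-1}}\,(1+\bar\rho_m)^{-(4\alpha+d-1)}
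\end{equation}
to $\sum_xG_m(x)^2$. If $\alpha\in\N$, the last factor can be replaced by $e^{-c''\bar\rho_m}$.

For $d\ge2$, the sum over $\ell$ is geometric, and so
\[
\sum_xG_m(x)^2\lesssim(n/L_m)\,(1+r/L_m^{d-1})^{-(4\alpha+d-1)} .
\]
Because $(d-1)(4\alpha+d-1)>1$, this bound decays geometrically in $m$ on both sides of $L_m\asymp r^{1/(d-1)}$. Hence, $\KL(\knots)\lesssim nr^{-1/(d-1)}$ for $w\le1$. For $w\ge1$, the term $m=0$ dominates. This gives the two remaining bounds for $d\ge2$.

For $d=1$, resolution $m$ is active for only $O(\lambda_m)$ scales by \eqref{eq:logs}, and for none if $L_m<c_0r$. Thus, \eqref{eq:level} gives
\[
\KL(\knots)^{1/2}\lesssim\sum_{m:\,L_m\ge c_0r}\big(\lambda_m^{4\alpha+3}\,n\,L_m^{-1}\,r^{-4\alpha}\big)^{1/2}\lesssim\big(n\,r^{-4\alpha-1}\big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
After the normalization of $y$, the noise variance is $\tilde\tau^2\asymp\tau^2N^{2\nu}$. Let $\ell=\max(1,\tilde\tau^{1/\alpha})$, so that $(N/\ell)^d\asymp n_\tau$. Let $\bT$ and $\hat\bT$ be the true and approximate precision matrices of the data; if the latter does not exist, the divergence is infinite. For any vector $\bff$,
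\begin{equation}\label{eq:var}
\bff'\bT\bff=\min_{u\in H}\big\{\|u\|_a^2+\tilde\tau^{-2}\|u(\locs)-\bff\|_2^2\big\},
\end{equation}
which is read as a constrained minimum if $\tau=0$. Choosing for $u$ either zero or a sum of disjoint bumps shows that $\|\bT\|_2\lesssim\ell^{-2\alpha}$.

Fix $m\ge1$ and write $L=L_m$. Split $\locs$ into $\locs^+$ and $\locs^-$ according to the parity of $\lfloor x_1/L\rfloor$, where $x_1$ is the first coordinate. Only regions at resolutions below $m$ contribute to the corresponding off-diagonal block of $\hat\bC$. By the block-inverse formula, the same block of $\hat\bT$ satisfies
\begin{equation}\label{eq:rank}
\operatorname{rank}(\hat\bT_{+-})\le r\,(2^{dm}-1)/(2^d-1).
\end{equation}

We now show that $\bT_{+-}$ has many large singular values. Let $w_0$ be a large constant, and assume $w_0\ell\le L$. Choose $n_W=(2^m-1)\lfloor N/(w_0\ell)\rfloor^{d-1}$ disjoint open subcubes of $\dom$ of side $w_0\ell$, with centers $z_j$ on the hyperplanes $x_1=iL$, $0<i<2^m$. Let $\vartheta\in C_c^\infty(B(0,1/2))$ equal 1 on $B(0,1/4)$. For polynomials $P_j$ of degree less than $\nu$, with stacked coefficient vector $\boldsymbol\beta$, define
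\[
f(x)=\sum_j\vartheta\Big(\frac{x-z_j}{w_0\ell}\Big)\,P_j\Big(\frac{x-z_j}{\ell}\Big).
\]
The dimension of $\boldsymbol\beta$ is at least $\lceil\nu\rceil n_W$. Write $\bff=f(\locs)=\bff^++\bff^-$, where $\bff^\pm$ is supported on $\locs^\pm$. By \eqref{eq:var}, scaling, and (F1),
\begin{equation}\label{eq:smooth}
\bff'\bT\bff\le\|f\|_a^2\lesssim\ell^{-2\nu}\,w_0^{-2(\nu+1-\lceil\nu\rceil)}\,\|\boldsymbol\beta\|_2^2 ,
\end{equation}
where the exponent of $w_0$ is negative and the implied constant is free of $w_0$.

Let $u$ be the minimizer in \eqref{eq:var} for $\bff^+$. Let $U_j'=B(z_j,2b\ell/\theta)$, on which $f$ is a polynomial if $w_0\ge8b/\theta$. Put
\[
\varepsilon_j^2=\ell^{-d}\sum_{x\in\locs\cap U_j'}\big(u(x)-\bff^+_x\big)^2 .
\]
Each open subcube of $U_j'$ of side $2b\ell$ contains at least $\ell^d$ points of $\locs$, and hence one at which $|u(x)-\bff_x^+|\le\varepsilon_j$. Apply Lemma~\ref{lem:zeros} to $u$ on the $\locs^-$ side of the hyperplane, and to $u-f$ on the $\locs^+$ side. As $|f|_{U_j'}=0$, we obtain $\sup_{U_j'}|f|\lesssim\ell^\nu|u|_{U_j'}+\varepsilon_j$. Squaring, summing over $j$, and using $\ell^{-2\alpha}\le\tilde\tau^{-2}$ gives
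\[
(\bff^+)'\bT\bff^+\gtrsim\ell^{-2\nu}\|\boldsymbol\beta\|_2^2 ,
\]
again with a constant free of $w_0$. The same holds for $\bff^-$. For large $w_0$, \eqref{eq:smooth} now implies
\[
-2(\bff^+)'\bT\bff^-=(\bff^+)'\bT\bff^++(\bff^-)'\bT\bff^--\bff'\bT\bff\gtrsim\ell^{-2\nu}\|\boldsymbol\beta\|_2^2 .
\]
The linear maps $\boldsymbol\beta\mapsto\bff^\pm$ have norm $O(\ell^{d/2})$. Therefore, $\bT_{+-}$ has at least $\lceil\nu\rceil n_W$ singular values that are $\gtrsim\ell^{-2\alpha}\gtrsim\|\bT\|_2$.

It follows that at least $\lceil\nu\rceil n_W-\operatorname{rank}(\hat\bT_{+-})$ singular values of $\hat\bT-\bT$ are $\gtrsim\|\bT\|_2$. At least as many eigenvalues $\mu_i$ of $\bT^{-1/2}(\hat\bT-\bT)\bT^{-1/2}$ satisfy $|\mu_i|\gtrsim1$. The divergence equals $\frac12\sum_i\{\mu_i-\log(1+\mu_i)\}$, and so it is
\[
\gtrsim\lceil\nu\rceil n_W-\operatorname{rank}(\hat\bT_{+-}).
\]
For $d=1$ and $r<\nu$, this is at least $2^m-1$ by \eqref{eq:rank}, and we choose $L\in[w_0\ell,2w_0\ell)$. For $d\ge2$, we have $n_W\asymp(N/L)(N/\ell)^{d-1}$, and the rank is $O(r(N/L)^d)$. We choose $L\asymp\ell r^{1/(d-1)}$ with a large enough constant that the rank is at most $n_W/2$. The assumptions on $n_\tau$ and $r$ ensure that $m\ge1$.
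\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonlocal}]
\emph{Step 1: Reduction to precision entries.} Write $L=L_m$, adding resolutions without knots if necessary. Let $\cK$ be the set of knots at resolutions below $m$, so that $\#\cK\lesssim rn/L^d$. Put $Y=\locs\cup\cK$ and $\cU=\{x\in\locs:\dist(x,\cK)\ge1/2\}$. Let $\bT$ be the submatrix of $C_0(Y,Y)^{-1}$ indexed by $\cU$, which is the conditional precision of $y(\cU)$ given $y(Y\setminus\cU)$. Each point of $\cU$ is at distance at least $1/2$ from the rest of $Y$. Hence, $\|\bT\|_2\lesssim1$ by (F1) and (F4).

Under $\hat p$, the values in different regions at resolution $m$ are independent given $y(\cK)$, and so they are also independent given $y(Y\setminus\cU)$. By the chain rule, $\KL(\knots)$ is at least the divergence between $\normal(\mathbf 0,\bT^{-1})$ and the product of its marginals over these regions. This product has a block-diagonal precision $\hat\bT$ with $\|\hat\bT\|_2\le\|\bT\|_2$. The divergence is half the Bregman divergence of $-\log\det$. On positive-definite matrices of norm at most $\|\bT\|_2$, this function is strongly convex in the Frobenius norm with modulus $\|\bT\|_2^{-2}$. Therefore,
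\begin{equation}\label{eq:frob}
\KL(\knots)\ge\frac{\|\hat\bT-\bT\|_F^2}{4\|\bT\|_2^2}\gtrsim\sum_{x,z\in\cU\text{ in different regions}}\bT_{xz}^2 .
\end{equation}

\emph{Step 2: Test functions.} Let $c_1\le1/4$. Choose $n_W\asymp n/(Lt^{d-1})$ disjoint open cubes of side $t$ in $[N/8,7N/8]^d$, centered on the hyperplanes $x_1=iL$. At least half of them contain only $O(r(t/L)^{d-1})=O(t^d/C_1)$ points of $\cK$. Fix such a cube $W$.

Let $f$ and $g$ be translates of a fixed nonnegative, nonzero, smooth bump dilated by $t$. They are supported on opposite sides of the hyperplane, at distance at least $t/8$ from it and from $\partial W$. The set $Y\setminus\cU$ is within distance $1/2$ of $\cK$ and at distance at least $1/2$ from $\cU$. Thus, there is a smooth function $\chi$ with bounded derivatives that equals 1 on $Y\setminus\cU$, vanishes on $\cU$, and is supported within distance 1 of $\cK$. With $F=(1-\chi)f$ and $G=(1-\chi)g$,
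\[
f(\cU)'\,\bT\,g(\cU)=\Theta_Y(F,G).
\]

\emph{Step 3: Comparison with $a(f,g)$.} By (F3), $|a(f,g)|\gtrsim t^{d-2\alpha}$. Let $X=Y\cup E$, which is $b$-dense in $\R^d$. We bound three differences.

First, by \eqref{eq:coercive},
\[
\|\Pi_Xf\|_a^2=a(f,\Pi_Xf)\le\|(k^2-\Delta)^\alpha f\|_{L^2}\|\Pi_Xf\|_{L^2}\lesssim t^{d/2-2\alpha}\|\Pi_Xf\|_a ,
\]
and likewise for $g$. By (F4), $|\Theta_X(f,g)-a(f,g)|\lesssim t^{d-4\alpha}$.

Second, $\Theta_X(f,g)-\Theta_X(F,G)=\Theta_X(\chi f,G)+\Theta_X(f,\chi g)$. All cell norms $[\,\cdot\,]_j$ involved are $O(1)$. Only $O(t^d/C_1)$ of them are nonzero for $\chi f$ and $\chi g$, and only $O(t^d)$ for $f$ and $G$. By \eqref{eq:cells}, this difference is $O(t^{d-2\alpha}/C_1)$.

Third, let $u_F=\Pi_Y(F-\Pi_XF)$, and define $u_G$ in the same way. Since $H_X\subset H_Y$, we have $\Theta_X(F,G)-\Theta_Y(F,G)=a(u_F,u_G)$. On $X$, the function $u_F$ can be nonzero only in $E$, which is at distance at least $N/8$ from $W$. By \eqref{eq:cells}, the Cauchy--Schwarz inequality, (F1), and (F2),
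\[
\|u_F\|_a^2=\Theta_X(F,u_F)\lesssim t^dN^{-2\alpha-d/2}\Big(\sum_j[u_F]_j^2\Big)^{1/2}\lesssim t^dN^{-\alpha-d/2}\|u_F\|_a .
\]
Hence, $|a(u_F,u_G)|\lesssim t^{d-2\alpha}(t/N)^{d+2\alpha}$.

Relative to $t^{d-2\alpha}$, the three differences are $O(C_1^{-2\alpha})$, $O(C_1^{-1})$, and $O(c_1^{d+2\alpha})$. For large $C_1$ and small $c_1$, we conclude that $|f(\cU)'\bT g(\cU)|\gtrsim t^{d-2\alpha}$. Both $\|f(\cU)\|_2^2$ and $\|g(\cU)\|_2^2$ are $O(t^d)$. By the Cauchy--Schwarz inequality, the pairs in $W$ contribute $\gtrsim t^{-4\alpha}$ to \eqref{eq:frob}. Summing over the cubes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds in (ii)--(iv) follow from Proposition~\ref{prop:upper}. Here, $4\alpha+1=4\nu+3$ for $d=1$, and the bounds for $d\ge2$ are of the same order when $w\asymp1$. The lower bounds in (i) and (iii) follow from Proposition~\ref{prop:rank} with $\tau=0$, because marginalizing from $\knots$ to $\locs$ cannot increase the divergence. The lower bound in (ii) follows from Proposition~\ref{prop:nonlocal} with $t=L_m\asymp r$, and that in (iv) with $m=1$ and $t\asymp\max(1,w)$.

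It remains to show that $\cE_n(r)=0$ for $d=1$, $\alpha\in\N$, and $r\ge\alpha$. In this case, the state $(y,y',\ldots,y^{(\alpha-1)})$ is a mean-square continuous Markov process \citep[e.g.,][]{Hartikainen2010}. Choose $M$ so that $L_M<1$. To each region $R$ at a resolution below $M$, with midpoint $z_R$, assign the knots $z_R+i\varepsilon$, $i=0,\ldots,\alpha-1$. Assign the unused points of $\locs$ to resolution $M$. For small $\varepsilon$, this is an admissible choice of knots.

Replace the values in each cluster by their divided differences. This is an invertible linear map within each $\knots_R$, so it does not change $\KL(\knots)$. As $\varepsilon\to0$, the divided differences converge in mean square to the state at $z_R$, up to constant factors. The limiting covariance matrix is nonsingular, because point evaluations of derivatives are linearly independent and the spectral density is positive. Hence, $\KL(\knots)$ converges to the corresponding divergence for the limiting variables.

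Given the state at $z_R$, the process to the left of $z_R$ is independent of the process to the right. This remains true after conditioning on the states at the midpoints of the larger regions, each of which lies on one side of $z_R$. By recursion over the regions, the limiting distribution factorizes as in Proposition~\ref{prop:opt}, and so the limiting divergence is zero.
\end{proof}

\footnotesize
\begin{thebibliography}{}

\bibitem[Arora and Geoga, 2026]{Arora2026}
Arora, S. and Geoga, C.~J. (2026). Fast and accurate conditioning for large-scale Gaussian process prediction problems. \emph{arXiv:2605.02574}.

\bibitem[Banerjee et~al., 2008]{Banerjee2008}
Banerjee, S., Gelfand, A.~E., Finley, A.~O., and Sang, H. (2008). Gaussian predictive process models for large spatial data sets. \emph{Journal of the Royal Statistical Society, Series B}, 70:825--848.

\bibitem[Dempster, 1972]{Dempster1972}
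Dempster, A.~P. (1972). Covariance selection. \emph{Biometrics}, 28:157--175.

\bibitem[Dupont and Scott, 1980]{Dupont1980}
Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. \emph{Mathematics of Computation}, 34:441--463.

\bibitem[Furrer et~al., 2006]{Furrer2006}
Furrer, R., Genton, M.~G., and Nychka, D. (2006). Covariance tapering for interpolation of large spatial datasets. \emph{Journal of Computational and Graphical Statistics}, 15:502--523.

\bibitem[George, 1973]{George1973}
George, A. (1973). Nested dissection of a regular finite element mesh. \emph{SIAM Journal on Numerical Analysis}, 10:345--363.

\bibitem[Guinness, 2018]{Guinness2018}
Guinness, J. (2018). Permutation and grouping methods for sharpening Gaussian process approximations. \emph{Technometrics}, 60:415--429.

\bibitem[Hangelbroek et~al., 2010]{Hangelbroek2010}
Hangelbroek, T., Narcowich, F.~J., and Ward, J.~D. (2010). Kernel approximation on manifolds I: Bounding the Lebesgue constant. \emph{SIAM Journal on Mathematical Analysis}, 42:1732--1760.

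\bibitem[Hartikainen and S\"arkk\"a, 2010]{Hartikainen2010}
Hartikainen, J. and S\"arkk\"a, S. (2010). Kalman filtering and smoothing solutions to temporal Gaussian process regression models. In \emph{IEEE International Workshop on Machine Learning for Signal Processing}, pages 379--384.

\bibitem[Jaffard, 1990]{Jaffard1990}
Jaffard, S. (1990). Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Annales de l'Institut Henri Poincar\'e, Analyse Non Lin\'eaire}, 7:461--476.

\bibitem[Jurek and Katzfuss, 2022]{Jurek2022}
Jurek, M. and Katzfuss, M. (2022). Hierarchical sparse Cholesky decomposition with applications to high-dimensional spatio-temporal filtering. \emph{Statistics and Computing}, 32:15.

\bibitem[Kang et~al., 2024]{Kang2024}
Kang, M., Sch\"afer, F., Guinness, J., and Katzfuss, M. (2024). Asymptotic properties of Vecchia approximation for Gaussian processes. \emph{arXiv:2401.15813}.

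\bibitem[Katzfuss, 2017]{Katzfuss2017}
Katzfuss, M. (2017). A multi-resolution approximation for massive spatial datasets. \emph{Journal of the American Statistical Association}, 112:201--214.

\bibitem[Katzfuss and Gong, 2020]{KatzfussGong2020}
Katzfuss, M. and Gong, W. (2020). A class of multi-resolution approximations for large spatial datasets. \emph{Statistica Sinica}, 30:2203--2226. Numbering refers to \emph{arXiv:1710.08976}.

\bibitem[Katzfuss and Guinness, 2021]{KatzfussGuinness2021}
Katzfuss, M. and Guinness, J. (2021). A general framework for Vecchia approximations of Gaussian processes. \emph{Statistical Science}, 36:124--141.

\bibitem[M{\aa}lqvist and Peterseim, 2014]{Malqvist2014}
M{\aa}lqvist, A. and Peterseim, D. (2014). Localization of elliptic multiscale problems. \emph{Mathematics of Computation}, 83:2583--2603.

\bibitem[Narcowich et~al., 2005]{Narcowich2005}
Narcowich, F.~J., Ward, J.~D., and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. \emph{Mathematics of Computation}, 74:743--763.

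\bibitem[Sang and Huang, 2012]{Sang2012}
Sang, H. and Huang, J.~Z. (2012). A full scale approximation of covariance functions for large spatial data sets. \emph{Journal of the Royal Statistical Society, Series B}, 74:111--132.

\bibitem[Sch\"afer et~al., 2021a]{SchaferKO2021}
Sch\"afer, F., Katzfuss, M., and Owhadi, H. (2021a). Sparse Cholesky factorization by Kullback--Leibler minimization. \emph{SIAM Journal on Scientific Computing}, 43:A2019--A2046.

\bibitem[Sch\"afer et~al., 2021b]{SchaferSO2021}
Sch\"afer, F., Sullivan, T.~J., and Owhadi, H. (2021b). Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. \emph{Multiscale Modeling \& Simulation}, 19:688--730.

\bibitem[Stein, 2011]{Stein2011}
Stein, M.~L. (2011). 2010 Rietz lecture: When does the screening effect hold? \emph{Annals of Statistics}, 39:2795--2819.

\bibitem[Stein, 2014]{Stein2014}
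Stein, M.~L. (2014). Limitations on low rank approximations for covariance matrices of spatial data. \emph{Spatial Statistics}, 8:1--19.

\bibitem[Vecchia, 1988]{Vecchia1988}
Vecchia, A.~V. (1988). Estimation and model identification for continuous spatial processes. \emph{Journal of the Royal Statistical Society, Series B}, 50:297--312.

\end{thebibliography}
\end{document}
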